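\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}

\title{Global regularity and the sharp convergence rate for the cross-diffusion limit of a fast reversible binding reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cross-diffusion system that Bothe, Pierre and Rolland obtained as the limit of an infinitely fast reaction $A+B\rightleftharpoons C$. For arbitrary positive diffusivities, in every dimension and for all bounded non-negative data, we prove that it has a global solution which is bounded and is smooth for positive times. For continuous data this is the only weak solution, and the reaction-diffusion system with rate $k$ converges to it in $L^2$ at the sharp rate $k^{-1/2}$. The proof compares the system with scalar Stefan-type equations by duality and uses a Liouville theorem based on an explicit Riemann invariant.
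\end{abstract}
\tableofcontents

\section{Introduction}
This paper concerns the equations that remain when the reversible reaction $A+B\rightleftharpoons C$ between three diffusing species becomes infinitely fast. The concentrations $a,b,c\ge0$ are then tied by an algebraic relation, and only two combinations of them satisfy evolution equations:
\begin{subequations}\label{eq:limit}
\begin{align}
\partial_t(a+c)&=\Delta(d_1a+d_3c),\label{eq:limit1}\\
\partial_t(b+c)&=\Delta(d_2b+d_3c),\label{eq:limit2}\\
c&=ab.
\end{align}
\end{subequations}
For distinct diffusivities $d_i$ this is a fully coupled quasilinear system. It is known to have global weak solutions and local classical solutions \cite{BPR}. We show that the classical solutions never break down, and we deduce uniqueness and the exact order of the approximation error.

\subsection{Mathematical setting}
Let $\Omega\subset\R^n$, $n\ge1$, be a bounded domain with $C^\infty$ boundary and outward normal $\nu$, and let $d_1,d_2,d_3>0$. Mass action kinetics with rate $k>0$ gives
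\begin{equation}\label{eq:model}
\begin{aligned}
\partial_ta-d_1\Delta a&=k(c-ab)&&\text{in }\Omega,\\
\partial_tb-d_2\Delta b&=k(c-ab)&&\text{in }\Omega,\\
\partial_tc-d_3\Delta c&=k(ab-c)&&\text{in }\Omega,\\
\partial_\nu a=\partial_\nu b=\partial_\nu c&=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
The equilibrium constant has been set to one by scaling the concentrations. We always take non-negative data $u_0=(a_0,b_0,c_0)\in L^\infty(\Omega)^3$, and we write
\[
u=(a,b,c),\qquad U=(a+c,\,b+c),\qquad U_0=(a_0+c_0,\,b_0+c_0).
\]
For each $k$, problem \eqref{eq:model} has a unique global non-negative classical solution $u^k$ that is bounded on bounded time intervals \cite{Pierre}. The limit problem \eqref{eq:limit} is posed with no-flux conditions and $U(0)=U_0$. There are three obstacles to its analysis.
\begin{itemize}
\item The usual $L^\infty$ bounds for \eqref{eq:model} depend on $k$. For general diffusivities, the standard duality argument gives only a little more than $L^2$ uniformly in $k$.
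\item An $L^\infty$ bound would not by itself give regularity, since bounded solutions of quasilinear parabolic systems can become singular \cite{SJ}.
\item The flux in \eqref{eq:limit} need not be a monotone function of $U$, so the usual $H^{-1}$ proof of uniqueness is not available for all diffusivities.
\end{itemize}

\subsection{Outline and contributions}
The results are stated in Section~\ref{sec:main}. Section~\ref{sec:prelim} contains estimates for scalar equations, and Section~\ref{sec:bounds} uses them to bound all weak solutions. We prove a Liouville theorem in Section~\ref{sec:liouville}, construct smooth solutions in Section~\ref{sec:regularity}, and treat uniqueness and the limit $k\to\infty$ in Section~\ref{sec:klimit}. The classical results that we quote are listed in Appendix~\ref{app:quoted}, and one computation is carried out in Appendix~\ref{app:w}.

The closest earlier work is that of Bothe, Pierre and Rolland \cite{BPR}. They proved that a subsequence of $u^k$ converges to a weak solution of \eqref{eq:limit}, and they obtained local classical solutions from Amann's theory. They proved uniqueness of weak solutions under restrictions on the diffusivities, such as
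\begin{equation}\label{eq:BPR}
(d_1-d_3)^2(d_2-d_3)^2<16\,d_1d_2d_3^2,
\end{equation}
and left the general case open. Related limits are derived in \cite{DDJ}. The general theory of systems with an entropy provides partial regularity \cite{BRZ} and weak--strong uniqueness \cite{GHJ}. The recent global regularity results and convergence rates in \cite{Bertolino,Bouton} concern triangular systems. We know of no earlier result that gives global classical solutions of \eqref{eq:limit} for arbitrary diffusivities and large data.

Our starting point is the treatment of receptor-ligand binding by Alphonse, Caetano, Elliott and Venkataraman \cite{ACEV}. They cancel the fast term by combining equations and handle unequal diffusivities by duality. They then read the limiting constraint as a monotone graph, which turns the limit into a scalar Stefan-type problem. In their limits binding is fast and unbinding is not, so the constraint is the complementarity condition $ab=0$.

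The constraint $c=ab$ involves three unknowns and allows no such reduction. Our observation is that the reduction still holds asymptotically in the two regimes that decide regularity. Where the solution is large, $(a,b)$ is close to a hyperbola $ab=\text{const}$, and this gives boundedness. On large scales, a bounded solution defined for all negative times is close to a level set of a Riemann invariant. That level set is again a monotone graph, and this gives smoothness.

Several tools come from elsewhere. The duality method goes back to Pierre and Schmitt \cite{PS}, and testing with time integrals of the fluxes also underlies the uniqueness result of \cite{BPR}. Riemann invariants are the classical source of invariant regions \cite{CCS}. The weak Harnack inequality was applied to scalar functions of the solution of a system in \cite{Caf}. For decay of oscillation by compactness see \cite{GG}, and for the passage from Liouville theorems to regularity see \cite{GN}.

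\subsection{Chemical background}
Fast reactions are routinely replaced by their equilibrium relations. For a fast irreversible reaction this leads to a Stefan problem \cite{Evans}, and for a reversible reaction between two species it leads to a scalar nonlinear diffusion equation \cite{BH}. A bulk-surface version with convergence rates is studied in \cite{HTT}. Reversible binding of two species appears, for example, in the rapid buffering approximation for intracellular calcium \cite{WK}. There it is customary to give the free and bound buffer the same diffusivity, so that one equation in \eqref{eq:limit} decouples. Our results justify the approximation for a single buffer without that assumption.

\subsection{Notation and functional framework}
We put $d_*=\min_id_i$, $d^*=\max_id_i$, $N=(n+2)/2$ and $\Omega_T=\Omega\times(0,T)$. Unless we say otherwise, constants depend only on $n$, $\Omega$ and the $d_i$. For $y,p\in L^2(\Omega_T)$ and $y_0\in L^2(\Omega)$, the statement
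\begin{equation}\label{eq:yp}
\partial_ty=\Delta p,\qquad y(0)=y_0,
\end{equation}
means that
\[
\iint_{\Omega_T}(y\,\partial_t\eta+p\,\Delta\eta)+\int_\Omega y_0\,\eta(0)=0
\]
for all $\eta\in C^\infty(\Ob\times[0,T])$ with $\partial_\nu\eta=0$ and $\eta(T)=0$. It therefore includes the no-flux condition.

We work on cylinders $Q_r=Q_r(x_0,t_0)=(\Omega\cap B_r(x_0))\times(t_0-r^2,t_0)$. Such a cylinder is \emph{admissible} if $x_0\in\Ob$, $r^2\le t_0\le T$ and $r\le r_0$, where $r_0\in(0,1]$ is a small constant depending on $\Omega$. Its measure is then comparable to $r^{n+2}$. For functions on $\R^n\times(-\infty,0]$ we take $Q_r=B_r(0)\times(-r^2,0)$, with any $r>0$. We set
\[
\|f\|_r=\Big(\frac1{|Q_r|}\iint_{Q_r}|f|^2\Big)^{1/2},\qquad [f]_r=\inf_{\xi\text{ constant}}\|f-\xi\|_r .
\]
The infimum is attained at the mean of $f$, and $\|f\|_{\theta r}\le C\theta^{-N}\|f\|_r$ for $0<\theta\le1$.

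\section{The cross-diffusion system as a limit problem; main results}\label{sec:main}
All results hold for every $n\ge1$ and all $d_1,d_2,d_3>0$.

\subsection{Global regularity}
\begin{defn}
A non-negative $u\in L^2(\Omega_T)^3$ is a \emph{weak solution} of \eqref{eq:limit} on $\Omega_T$ if $c=ab$ a.e.\ and \eqref{eq:limit1}--\eqref{eq:limit2} hold in the sense of \eqref{eq:yp} with $U(0)=U_0$. It is \emph{global} if this holds for every $T$.
\end{defn}
No gradient bound or entropy inequality is required, so this class contains the solutions constructed in \cite{BPR}.

\begin{theorem}[Global regularity]\label{thm:main}
Let $u_0$ be bounded and non-negative.
\begin{itemize}
\item[(i)] Every weak solution satisfies $\|u\|_{L^\infty(\Omega_T)}\le C(1+\|U_0\|_\infty)$, with $C$ independent of $T$.
\item[(ii)] There is a global weak solution $u\in C^\infty(\Ob\times(0,\infty))^3$. It satisfies $\partial_\nu u=0$ and
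\begin{equation}\label{eq:smoothing}
|\nabla u|^2+|\partial_tu|\le\frac{C'}{\min(1,t)},
\end{equation}
where $C'$ depends on the data only through $\|U_0\|_\infty$.
\item[(iii)] If $U_0\in C(\Ob)^2$, this solution is continuous on $\Ob\times[0,\infty)$, and it is the only weak solution on each $\Omega_T$.
\end{itemize}
\end{theorem}

Part (ii) rests on the following result, which we prove in Section~\ref{sec:liouville}.

\begin{theorem}[Liouville theorem]\label{thm:liouville}
Every bounded non-negative $C^{2,1}$ solution of \eqref{eq:limit} on $\R^n\times(-\infty,0]$ is constant.
\end{theorem}

\subsection{The $k\to\infty$ limit}
The next theorem is proved in Section~\ref{sec:klimit}. The data need not be positive, differentiable or in chemical equilibrium.

\begin{theorem}[The $k\to\infty$ limit]\label{thm:rate}
Let $U_0\in C(\Ob)^2$ and let $u$ be the solution given by Theorem~\ref{thm:main}. For every $T>0$ there is $C_T$, depending also on $u_0$, such that
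\[
\|u^k-u\|_{L^2(\Omega_T)}\le C_T\,k^{-1/2}\qquad\text{for all }k>0.
\]
If $c_0\ne a_0b_0$ on a set of positive measure, then $\liminf_{k\to\infty}k^{1/2}\|u^k-u\|_{L^2(\Omega_T)}>0$.
\end{theorem}

For discontinuous data we obtain a generic statement.

\begin{cor}\label{cor:generic}
Let $X_M$ be the set of data with $0\le a_0,b_0,c_0\le M$, with the metric of $L^2(\Omega)^3$. For all $u_0$ in a dense $G_\delta$ subset of $X_M$, the global weak solution $u$ is unique and $u^k\to u$ in $L^2(\Omega_T)^3$ for every $T$.
\end{cor}

\begin{remark}
We do not prove uniqueness for every discontinuous datum. For such data and arbitrary diffusivities, that part of the question in \cite{BPR} remains open.
\end{remark}

\subsection{Reformulation as a quasilinear system}\label{sec:reform}
For a classical solution, \eqref{eq:limit1}--\eqref{eq:limit2} say that $\partial_ta-d_1\Delta a$, $\partial_tb-d_2\Delta b$ and $-(\partial_tc-d_3\Delta c)$ have a common value $\lambda$. Inserting $c=ab$ gives
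\begin{equation}\label{eq:nondiv}
\begin{gathered}
\partial_ta=d_1\Delta a+\lambda,\qquad \partial_tb=d_2\Delta b+\lambda,\\
(1+a+b)\lambda=(d_3-d_1)b\,\Delta a+(d_3-d_2)a\,\Delta b+2d_3\nabla a\cdot\nabla b .
\end{gathered}
\end{equation}
Let $\mathbf A(a,b)$ be the matrix that multiplies $(\Delta a,\Delta b)$ in this system. Then
\[
(1+a+b)\det(zI-\mathbf A)=(z-d_1)(z-d_2)+b(z-d_2)(z-d_3)+a(z-d_1)(z-d_3).
\]
For $a,b\ge0$ this quadratic is non-positive at the median of the $d_i$ and positive outside $[d_*,d^*]$. Hence the eigenvalues of $\mathbf A$ are real and lie in $[d_*,d^*]$.

The map $(a,b)\mapsto U=(a+ab,b+ab)$ is a bijection of $[0,\infty)^2$. Its inverse is determined by
\[
a-b=U_1-U_2,\qquad (1+a+b)^2=1+(U_1-U_2)^2+2(U_1+U_2),
\]
and is smooth in a neighbourhood of the quadrant. Thus \eqref{eq:limit} also reads $\partial_tU=\Delta F(U)$, where $DF$ is similar to $\mathbf A$ and
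\begin{equation}\label{eq:F}
F_1=\frac{d_1+d_3b}{1+b}\,U_1,\qquad F_2=\frac{d_2+d_3a}{1+a}\,U_2 .
\end{equation}

\section{Preliminary results on scalar diffusion equations}\label{sec:prelim}
\subsection{Duality estimates}
\begin{lem}\label{lem:duality}
Let \eqref{eq:yp} hold. Let $\Lambda>0$ and let $\omega\in C^1(\Ob\times[0,T])$ be positive, with
\begin{equation}\label{eq:weight}
\omega\,\partial_t\omega+\Lambda|\nabla\omega|^2\le0 .
\end{equation}
Then
\[
\iint_{\Omega_T}\omega\,yp\le\frac1\Lambda\iint_{\Omega_T}\omega\,p^2+\frac\Lambda2\iint_{\Omega_T}\omega\,y_0^2 .
\]
In particular, $\iint_{\Omega_T}yp\le0$ if $y_0=0$.
\end{lem}
\begin{proof}
Put $Z(t)=\int_0^tp$. Testing with functions of time multiplied by Neumann eigenfunctions shows that $Z\in L^2(0,T;H^2(\Omega))$, $\partial_\nu Z=0$ and $\Delta Z=y-y_0$. We integrate by parts, first for the partial sums of the eigenfunction expansion of $Z$, and drop the non-positive term at time $T$. This gives
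\begin{align*}
\iint\omega(y-y_0)p=\iint\omega\,\Delta Z\,\partial_tZ
&\le\frac12\iint\partial_t\omega\,|\nabla Z|^2-\iint p\,\nabla\omega\cdot\nabla Z\\
&\le\frac12\iint\Big(\partial_t\omega+\Lambda\frac{|\nabla\omega|^2}{\omega}\Big)|\nabla Z|^2+\frac1{2\Lambda}\iint\omega p^2 .
\end{align*}
Now use \eqref{eq:weight} and $y_0p\le p^2/(2\Lambda)+\Lambda y_0^2/2$. For the last claim take $\omega=1$ and let $\Lambda\to\infty$.
\end{proof}

Near the initial time we shall use the weight
\begin{equation}\label{eq:locweight}
\omega=\exp\Big(-\frac{\Lambda t}{r^2}-\sqrt{1+\frac{|x-x_0|^2}{r^2}}\Big),\qquad 0\le t\le r^2 .
\end{equation}
It satisfies \eqref{eq:weight} and $\omega\le e^{-|x-x_0|/r}$, and it is at least $e^{-\Lambda-2}$ on $Q_r(x_0,r^2)$.

\begin{lem}\label{lem:weak}
Let $Q_1=B_1\times(-1,0)$. Suppose that $y_j,p_j\rightharpoonup0$ in $L^2(Q_1)$ and $\partial_ty_j=\Delta p_j$ in distributions. If $\zeta\in C^\infty(\overline{Q_1})$ vanishes near the parabolic boundary, then $\limsup_j\iint\zeta^2y_jp_j\le0$.
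\end{lem}
\begin{proof}
We have $\partial_t(\zeta y_j)=\Delta(\zeta p_j)+g_j$, where
\[
g_j=y_j\partial_t\zeta+p_j\Delta\zeta-2\nabla\cdot(p_j\nabla\zeta)\rightharpoonup0\quad\text{in }L^2(-1,0;H^1(B_1)^*).
\]
Let $e_j$ solve $\partial_te_j=\Delta e_j+g_j$ in $Q_1$ with zero Neumann and initial data. By the Aubin--Lions lemma, $e_j\to0$ in $L^2(Q_1)$. Since $\partial_t(\zeta y_j-e_j)=\Delta(\zeta p_j-e_j)$ with zero initial data, Lemma~\ref{lem:duality} on $B_1$ gives $\iint(\zeta y_j-e_j)(\zeta p_j-e_j)\le0$. The claim follows.
\end{proof}

These two lemmas will be applied to the quadratic forms
\[
q_{ij}(V)=\frac{(V_i-V_j)(d_iV_i-d_jV_j)}{d_i+d_j}=\frac{d_iV_i^2+d_jV_j^2}{d_i+d_j}-V_iV_j,\qquad V\in\R^3 .
\]

\begin{lem}\label{lem:algebra}
Let $\varrho=d_*/(2d^*)$ and $\delta=\varrho^3/2$. For all $V\in\R^3$ and $\beta\ge0$,
\begin{equation}\label{eq:coercive}
\delta|V|^2\le(V_3+\beta V_1)V_2+q_{23}(V)+(\beta+\varrho^2)\,q_{12}(V).
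\end{equation}
\end{lem}
\begin{proof}
The right-hand side equals
\[
\frac{d_2V_2^2+d_3V_3^2}{d_2+d_3}+(\beta+\varrho^2)\frac{d_1V_1^2+d_2V_2^2}{d_1+d_2}-\varrho^2V_1V_2
\ge\varrho(V_2^2+V_3^2)+\varrho^3V_1^2-\varrho^2V_1V_2 ,
\]
and $\varrho^2V_1V_2\le\frac12\varrho^3V_1^2+\frac12\varrho V_2^2$.
\end{proof}

\subsection{An oscillation estimate for Stefan-type equations}
Let $\alpha>0$ be the De Giorgi--Nash exponent from (A1) in Appendix~\ref{app:quoted}.

\begin{lem}\label{lem:scalar}
Let $\Phi\colon\R\to\R$ be Lipschitz with $d_*\le\Phi'\le d^*$, and let \eqref{eq:yp} hold with $p=\Phi(y)+f$. For every admissible cylinder and $0<\theta\le\frac12$,
\[
[y]_{\theta r}\le C\theta^\alpha[y]_r+C\theta^{-N}\|f\|_r .
\]
The same estimate holds for all $r>0$ if $y,p\in C^{2,1}(\R^n\times(-\infty,0])$ and $\partial_ty=\Delta p$.
\end{lem}
\begin{proof}
Take $\tilde f\in C_c^\infty(\Omega_T\setminus\overline{Q_r})$. Let $\tilde y\in L^2(0,T;H^1(\Omega))$ be the energy solution of the uniformly parabolic Neumann problem
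\[
\partial_t\tilde y=\Delta\Phi(\tilde y)+\Delta\tilde f,\qquad\tilde y(0)=y_0 .
\]
Lemma~\ref{lem:duality} gives $\iint(y-\tilde y)(\Phi(y)-\Phi(\tilde y)+f-\tilde f)\le0$, so that
\[
d_*\|y-\tilde y\|_{L^2(\Omega_T)}\le\|f-\tilde f\|_{L^2(\Omega_T)} .
\]
In $Q_r$ the equation for $\tilde y$ has no source, and (A1) gives $[\tilde y]_{\theta r}\le C\theta^\alpha[\tilde y]_r$. Hence
\[
[y]_{\theta r}\le C\theta^\alpha[y]_r+C\theta^{-N}\|y-\tilde y\|_r .
\]
Letting $\tilde f\to f\mathbf 1_{\Omega_T\setminus Q_r}$ in $L^2$ proves the first claim.

For the second, scale to $r=1$ and take $\zeta\in C_c^\infty(B_2)$ equal to one on $B_1$. Then $\partial_t(\zeta y)=\Delta(\zeta p)+g$ on $B_2\times(-1,0)$, where $g$ is bounded and vanishes on $Q_1$. Repeat the argument on $B_2$, with $(\zeta y,\ \zeta p-\Phi(\zeta y))$ in place of $(y,f)$ and with $g$ added to the equation for $\tilde y$.
\end{proof}

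Call a set $\Gamma\subset\R^2$ \emph{monotone} if $(a-a')(b-b')\le0$ for any two of its points. An example is the complementarity set $\{a,b\ge0,\ ab=0\}$. On a monotone set, $a$ is a non-decreasing $1$-Lipschitz function of $a-b$. If $\Gamma$ is also compact and non-empty, we extend this function to $\R$, affinely on bounded gaps and by constants outside. This gives a Lipschitz $H\colon\R\to\R$ with
\begin{equation}\label{eq:H}
0\le H'\le1,\qquad a=H(a-b)\ \text{ on }\Gamma .
\end{equation}

\begin{cor}\label{cor:graph}
Let $u$ be a weak solution of \eqref{eq:limit}, or a $C^{2,1}$ solution on $\R^n\times(-\infty,0]$. Let $H$ be Lipschitz with $0\le H'\le1$, and put $g=a-H(a-b)$. For $r$ and $\theta$ as in Lemma~\ref{lem:scalar},
\begin{align}
[a]_{\theta r}+[b]_{\theta r}&\le C\theta^\alpha\big([a]_r+[b]_r\big)+C\theta^{-N}\|g\|_r,\label{eq:oscab}\\
[a+c]_{\theta r}&\le C\theta^\alpha[a+c]_r+C\theta^{-N}[a]_r,\label{eq:oscc}
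\end{align}
with $C$ independent of $H$.
\end{cor}
\begin{proof}
Subtracting \eqref{eq:limit2} from \eqref{eq:limit1} shows that $h=a-b$ solves
\[
\partial_th=\Delta\big(\Phi(h)+(d_1-d_2)g\big),\qquad\Phi(h)=d_1H(h)+d_2\big(h-H(h)\big).
\]
Lemma~\ref{lem:scalar} applies to $h$. Since $a=H(h)+g$ and $b=a-h$, we obtain \eqref{eq:oscab}.

For \eqref{eq:oscc}, let $\bar a$ be the mean of $a$ over $Q_r$. Apply the lemma to $y=a+c$ with $\Phi(y)=d_3y+(d_1-d_3)\bar a$ and $f=(d_1-d_3)(a-\bar a)$.
\end{proof}

\section{Uniform bounds}\label{sec:bounds}
In this section $u$ is any weak solution and all cylinders are admissible. We first show that where $u$ is large, $c$ can be frozen in the constraint at a small relative cost.

\begin{lem}\label{lem:freeze}
Let $\bar u=(\bar a,\bar b,\bar c)$ be the mean of $u$ over $Q_r$, and put
\[
H(h)=\tfrac12\big(h+\sqrt{h^2+4\bar c}\big),\qquad g=a-H(a-b).
\]
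If $0<\eps\le1$ and $\|u\|_r\ge5\eps^{-2}$, then $\|g\|_r\le\eps[u]_r$.
\end{lem}
\begin{proof}
With $h=a-b$ we have $a+b=\sqrt{h^2+4c}$, and so $2g=\sqrt{h^2+4c}-\sqrt{h^2+4\bar c}$. Therefore
\[
|g|\le|c-\bar c|^{1/2},\qquad (a+b)|g|\le2|c-\bar c| .
\]
If $[u]_r\ge\eps^{-2}$, the first bound gives $\|g\|_r^2\le[u]_r\le\eps^2[u]_r^2$.

Otherwise $|\bar u|\ge4\eps^{-2}$, and we show that $|g|\le\eps|u-\bar u|$ pointwise. Where $a+b\ge2/\eps$, this follows from the second bound. Elsewhere $|u|\le3\eps^{-2}$, so $|u-\bar u|\ge\eps^{-2}$, and it follows from the first bound.
\end{proof}

\begin{lem}\label{lem:local}
For a.e.\ $(x_0,t_0)\in\Omega_T$ we have $|u(x_0,t_0)|\le C(1+\|u\|_r)$, where $r=\min(r_0,\sqrt{t_0})$.
\end{lem}
\begin{proof}
Let $C$ be the constant in Corollary~\ref{cor:graph}. Fix $\theta\le\frac12$ with $C\theta^\alpha\le\frac14$, and then $\tau>0$ with $\tau C\theta^{-N}\le\frac14$. The quantity
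\[
E(\rho)=[a]_\rho+[b]_\rho+\tau[a+c]_\rho
\]
is comparable to $[u]_\rho$. We can therefore fix $\eps\in(0,1]$, independent of $u$ and $\rho$, such that $C\theta^{-N}\eps[u]_\rho\le\frac14E(\rho)$. With $M_1=5\eps^{-2}$, Corollary~\ref{cor:graph} and Lemma~\ref{lem:freeze} give
\begin{equation}\label{eq:largedecay}
\|u\|_\rho\ge M_1\quad\Longrightarrow\quad E(\theta\rho)\le\tfrac12E(\rho).
\end{equation}

Put $\rho_j=\theta^jr$ and $\ell_j=\|u\|_{\rho_j}$. Then $\ell_{j+1}\le C\ell_j$. Subtracting the mean over $Q_{\rho_j}$ also gives $\ell_{j+1}\le\ell_j+CE(\rho_j)$.

Given $J$, let $i\le J$ be the least index such that $\ell_j\ge M_1$ for all $i\le j<J$. Either $i=0$ or $\ell_{i-1}<M_1$, so $\ell_i\le\max(\ell_0,CM_1)$. By \eqref{eq:largedecay},
\[
\ell_J\le\ell_i+C\sum_{j\ge i}2^{i-j}E(\rho_i)\le C\ell_i\le C(1+\ell_0).
\]
Let $J\to\infty$ and use the Lebesgue differentiation theorem for parabolic cylinders.
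\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
The functions $y=a+b+2c$ and $p=d_1a+d_2b+2d_3c$ satisfy \eqref{eq:yp}, and $d_*y\le p\le d^*y$. Lemma~\ref{lem:duality}, with $\Lambda=2d^*$ and the weight \eqref{eq:locweight}, gives $\iint\omega p^2\le C\iint\omega y_0^2$. Hence $\|u\|_r\le C\|U_0\|_\infty$ on $Q_r(x_0,r^2)$. By Lemma~\ref{lem:local}, $|u|\le C(1+\|U_0\|_\infty)$ for $t\le r_0^2$.

For later times the same lemma applies with $r=r_0$. Since $u\in L^2(\Omega_T)^3$, it shows that $K=\|u\|_{L^\infty(\Omega_T)}$ is finite. The integral of $y$ over $\Omega$ is conserved, so $\|u\|_{r_0}^2\le CK\|U_0\|_\infty$. Altogether
\[
K\le C\big(1+\|U_0\|_\infty+K^{1/2}\|U_0\|_\infty^{1/2}\big),
\]
and Young's inequality finishes the proof.
\end{proof}

\section{The large-scale limit}\label{sec:liouville}
We now prove Theorem~\ref{thm:liouville}. The first ingredient forces a bounded solution towards a monotone set on large scales. The second carries small oscillation from large scales down to small ones.

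\subsection{A Riemann invariant}
Suppose that $d_1\ne d_2$. One of these two numbers is then the strict maximum or the strict minimum of $d_1,d_2,d_3$. After exchanging $(a,d_1)$ with $(b,d_2)$ if necessary, we may assume that
\[
\kappa=\frac{d_3-d_1}{d_2-d_1}>0 .
\]
On the interval $I=\{\sigma>0:\kappa+(\kappa-1)\sigma^2>0\}$ let $m(\sigma)=\big(\kappa+(\kappa-1)\sigma^2\big)^{-1}$. For $a,b\ge0$ define
\begin{equation}\label{eq:w}
w(a,b)=\inf_{\sigma\in I}\Big(\sigma a+\frac b\sigma+\int_0^\sigma m(s)\,\mathrm ds\Big).
\end{equation}

\begin{lem}\label{lem:wshape}
The function $w$ is continuous on $[0,\infty)^2$ and its level sets are monotone. On $(0,\infty)^2$ it is positive and smooth, with $\partial_aw=\sigma$ and $\partial_bw=1/\sigma$, where $\sigma=\sigma(a,b)\in I$ is the unique solution of
\begin{equation}\label{eq:sigma}
b=\sigma^2\big(a+m(\sigma)\big).
\end{equation}
\end{lem}
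\begin{proof}
Let $a,b>0$. Since $(\sigma^2m)'=2\kappa\sigma m^2$, the right-hand side of \eqref{eq:sigma} has positive derivative, and it maps $I$ onto $(0,\infty)$. So \eqref{eq:sigma} determines the unique minimiser in \eqref{eq:w}, which depends smoothly on $(a,b)$. The formulae for the derivatives follow.

As an infimum of continuous functions, $w$ is upper semicontinuous on $[0,\infty)^2$. If $0<\vartheta<1$, all points $(a',b')$ of the quadrant near $(a,b)$ satisfy $a'\ge\vartheta a$ and $b'\ge\vartheta b$, and hence $w(a',b')\ge\vartheta w(a,b)$. Thus $w$ is also lower semicontinuous.

Finally, if $a<a'$ and $b<b'$, integration along the segment joining the two points gives $w(a,b)<w(a',b')$.
\end{proof}

The following identity is verified in Appendix~\ref{app:w}.

\begin{prop}\label{prop:w}
Let $a,b>0$ be a $C^{2,1}$ solution of \eqref{eq:nondiv}. Write $w=w(a,b)$, $\sigma=\sigma(a,b)$, $m=m(\sigma)$ and
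\[
\mu=\frac{d_3a+d_2\kappa m}{a+\kappa m}\in[d_*,d^*],\qquad P=\sigma\nabla a-\frac{\nabla b}\sigma .
\]
Then
\begin{equation}\label{eq:weq}
\partial_tw-\mu\Delta w=\frac1{2\sigma(a+\kappa m)}\bigg(d_3|\nabla w|^2+(\kappa-1)\frac{\kappa m^2(d_1+d_2\sigma^2)}{a+\kappa m^2}|P|^2\bigg).
\end{equation}
\end{prop}

\begin{cor}\label{cor:w}
If $\kappa\ge1$, then $(\partial_t-\mu\Delta)w\ge0$. If $\kappa<1$, then $(\partial_t-\mu\Delta)w^l\le0$ for $l=1+d_3/(\kappa d_*)$.
\end{cor}
\begin{proof}
The first claim is immediate from \eqref{eq:weq}. If $\kappa<1$, then $m$ is increasing, and \eqref{eq:sigma} gives
\[
w\le2\sigma(a+m)\le\frac{2\sigma(a+\kappa m)}\kappa .
\]
Hence $(\partial_t-\mu\Delta)w\le d_3|\nabla w|^2/(\kappa w)$, and
\[
(\partial_t-\mu\Delta)w^l\le l\,w^{l-2}\Big(\frac{d_3}\kappa-\mu(l-1)\Big)|\nabla w|^2\le0 .\qedhere
\]
\end{proof}

\subsection{Decay of small oscillations}
\begin{lem}\label{lem:small}
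For every $M$ there are $\theta\in(0,\frac12]$ and $\eps>0$ with the following property. If $u$ is a $C^{2,1}$ solution of \eqref{eq:limit} on $Q_r=B_r\times(-r^2,0)$ with $0\le a,b\le M$, then
\[
[(a,b)]_r\le\eps\quad\Longrightarrow\quad[(a,b)]_{\theta r}\le\tfrac12[(a,b)]_r .
\]
\end{lem}
\begin{proof}
By scaling we take $r=1$. The number $\theta$ is fixed at the end. If no $\eps$ works, there are solutions $u_j$ with
\[
0<E_j=[(a_j,b_j)]_1\to0,\qquad[(a_j,b_j)]_\theta>\tfrac12E_j .
\]
Let $\bar a_j,\bar b_j$ be the means over $Q_1$. Along a subsequence they converge to some $\bar a,\bar b$, and $a_j\to\bar a$ a.e. Put
\[
V^j=E_j^{-1}\big(a_j-\bar a_j,\ b_j-\bar b_j,\ \bar a_j\bar b_j-c_j\big).
\]
The three expressions $(\partial_t-d_i\Delta)V_i^j$, $i=1,2,3$, coincide, and
\[
V_3^j+\bar b_jV_1^j+a_jV_2^j=0 .
\]
In particular $V^j$ is bounded in $L^2(Q_1)$, and we may assume that $V^j\rightharpoonup V$.

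The distributions $(\partial_t-d_i\Delta)V_i$ also coincide, and $V_3+\bar bV_1+\bar aV_2=0$. As in \eqref{eq:nondiv}, it follows that $v=(V_1,V_2)$ solves $\partial_tv=\mathbf A(\bar a,\bar b)\Delta v$. An orthogonal change of unknowns makes this system triangular, with diagonal entries in $[d_*,d^*]$. Since $\|v\|_1\le1$, interior estimates for the heat equation give
\begin{equation}\label{eq:lineardecay}
[v]_\theta\le C_M\theta\qquad(0<\theta\le\tfrac12),
\end{equation}
where $C_M$ depends only on $M$, $n$ and the $d_i$.

It remains to show that the convergence is strong. The differences $W^j=V^j-V$ satisfy
\[
W_3^j+\bar bW_1^j+a_jW_2^j=(\bar b-\bar b_j)V_1^j+(\bar a-a_j)V_2=:e_j,
\]
and $e_j\to0$ in $L^2(Q_1)$ by dominated convergence. Since $a_j\ge0$, we have $(W_3^j+\bar bW_1^j)W_2^j\le e_jW_2^j$. Take $\zeta$ as in Lemma~\ref{lem:weak}, equal to one on $Q_{1/2}$. By \eqref{eq:coercive} with $\beta=\bar b$,
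\[
\delta\iint\zeta^2|W^j|^2\le\iint\zeta^2e_jW_2^j+\iint\zeta^2q_{23}(W^j)+(\bar b+\varrho^2)\iint\zeta^2q_{12}(W^j).
\]
The first term on the right tends to zero. The other two have non-positive upper limits by Lemma~\ref{lem:weak}. Thus $V^j\to V$ in $L^2(Q_{1/2})$, and so $[v]_\theta\ge\frac12$. This contradicts \eqref{eq:lineardecay} if $\theta$ was chosen with $C_M\theta<\frac12$.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Let $0\le a,b\le M$.

Suppose first that $d_1=d_2$. Then $h=a-b$ is a bounded solution of the heat equation on $\R^n\times(-\infty,0]$, so it is constant. Now $c=a(a-h)$ is a non-decreasing function of $a\ge h^+$. Hence $y=a+c$ determines $a$, and $d_1a+d_3c=\Phi(y)$ with $d_*\le\Phi'\le d^*$. Lemma~\ref{lem:scalar} gives $[y]_r\le C(r/R)^\alpha[y]_R$ for $R\ge2r$. Letting $R\to\infty$ shows that $y$, and hence $u$, is constant. From now on we assume $d_1\ne d_2$.

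\emph{Step 1: approach to a monotone set.} We claim that there is a Lipschitz $H$ with $0\le H'\le1$ such that $g=a-H(a-b)$ satisfies
\begin{equation}\label{eq:gvanishes}
\|g\|_R\to0\qquad\text{as }R\to\infty .
\end{equation}
By \eqref{eq:F}, each component of $U$ is a non-negative solution of a scalar linear parabolic equation with continuous coefficients. If $a$ vanishes at a point, the strong maximum principle shows that it vanishes at all earlier times, and \eqref{eq:gvanishes} holds with $H=0$. If $b$ vanishes at a point, it holds in the same way with $H(h)=h$.

Otherwise $a,b>0$ and Corollary~\ref{cor:w} applies. Set $v=w-\inf w$ if $\kappa\ge1$ and $v=\sup w^l-w^l$ if $\kappa<1$, with the extrema taken over $\R^n\times(-\infty,0]$. Then $\partial_tv\ge\mu\Delta v$ and $\inf v=0$. By (A2), there is a constant $s$ such that
\[
w(Rx,R^2t)\to s\quad\text{in measure on }Q_1\text{ as }R\to\infty .
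\]
By Lemma~\ref{lem:wshape}, the set $\Gamma=\{(a,b)\in[0,M]^2:w(a,b)=s\}$ is non-empty, compact and monotone. Choose $H$ as in \eqref{eq:H}. Then $g$ is a continuous function of $(a,b)\in[0,M]^2$ that vanishes on $\Gamma$. By compactness, $|g|$ is small wherever $|w-s|$ is small. As $g$ is bounded, \eqref{eq:gvanishes} follows.

\emph{Step 2: the oscillation vanishes at infinity.} By \eqref{eq:oscab} and \eqref{eq:gvanishes},
\[
\limsup_{R\to\infty}\,[(a,b)]_R=\limsup_{R\to\infty}\,[(a,b)]_{\theta R}\le CM\theta^\alpha
\]
for every $\theta\in(0,\frac12]$. Hence $[(a,b)]_R\to0$.

\emph{Step 3: conclusion.} Fix $r>0$ and take $\theta,\eps$ from Lemma~\ref{lem:small}. For all large $j$ we have $[(a,b)]_{\theta^{-j}r}\le\eps$, and $j$ applications of the lemma give $[(a,b)]_r\le2^{-j}\eps$. Thus $(a,b)$ is constant on every $Q_r$.
\end{proof}

\section{Global smooth solutions}\label{sec:regularity}
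\subsection{Bound on the derivatives}
\begin{lem}\label{lem:gradient}
For every $M$ there is $C_M$, independent of $T$, with the following property. If $a,b\in C^\infty(\Ob\times[0,T])$ solve \eqref{eq:nondiv} with $\partial_\nu a=\partial_\nu b=0$ and $0\le a,b\le M$, then
\[
G:=|\nabla(a,b)|+|\partial_t(a,b)|^{1/2}\le\frac{C_M}{\min(1,\sqrt t)} .
\]
\end{lem}
\begin{proof}
Otherwise there are solutions $u_j$ on $\Ob\times[0,T_j]$ for which
\[
K_j=\max_{\Ob\times[0,T_j]}\min(1,\sqrt t)\,G_j\to\infty .
\]
Let the maximum be attained at $(x_j,t_j)$, and put $r_j=1/G_j(x_j,t_j)$. Then $r_j\to0$ and $t_j\ge K_j^2r_j^2$. Moreover, $G_j\le\sqrt2/r_j$ for $t_j/2\le t\le t_j$. The functions
\[
\tilde u_j(x,t)=u_j(x_j+r_jx,\ t_j+r_j^2t)
\]
solve the same Neumann problem on $r_j^{-1}(\Omega-x_j)\times[-K_j^2/2,0]$. They satisfy $\tilde G_j\le\sqrt2$ and $\tilde G_j(0,0)=1$.

Along a subsequence, the dilated domains converge locally smoothly to $\R^n$ or to a half-space. By (A3), all derivatives of $\tilde u_j$ are locally bounded, up to the lateral boundary and up to $t=0$. A further subsequence therefore converges to a bounded non-negative smooth solution with $G(0,0)=1$.

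In the half-space case the Neumann condition holds, so even reflection gives a $C^{2,1}$ solution on $\R^n\times(-\infty,0]$. In both cases we contradict Theorem~\ref{thm:liouville}.
\end{proof}

\subsection{Passage to the limit}
\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Suppose first that $U_0$ is smooth. Choose an open neighbourhood $\mathcal O$ of $[0,\infty)^2$ on which $F$ is smooth, the eigenvalues of $DF$ have positive real parts, and the two quotients in \eqref{eq:F} are positive. By (A4) there is a maximal classical solution on an interval $[0,T^*)$. Since $DF$ is invertible, the no-flux condition is equivalent to $\partial_\nu a=\partial_\nu b=0$.

Because $F_i(U)$ and $U_i$ have the same sign, Kato's inequality shows that $\int_\Omega U_i^-$ is non-increasing. The solution therefore stays in $[0,\infty)^2$. Part (i) confines it to a compact subset of $\mathcal O$. Lemma~\ref{lem:gradient}, applied on compact subintervals of $(0,T^*)$, gives \eqref{eq:smoothing}. Hence $T^*=\infty$ by (A4).

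In general, approximate $U_0$ in $L^2(\Omega)^2$ by smooth non-negative functions with the same $L^\infty$ bound. The corresponding solutions are uniformly bounded and satisfy \eqref{eq:smoothing} uniformly. By (A3), a subsequence converges with all derivatives on compact subsets of $\Ob\times(0,\infty)$. Dominated convergence shows that the limit is a weak solution with data $U_0$.
\end{proof}

\subsection{Initial condition}
\begin{lem}\label{lem:continuity}
If $U_0\in C(\Ob)^2$, the solution just constructed is continuous on $\Ob\times[0,\infty)$.
\end{lem}
\begin{proof}
In this proof constants may depend on $\|U_0\|_\infty$. Fix $x_0\in\Ob$, and let $\bar u=(\bar a,\bar b,\bar a\bar b)$ be the constant solution with $U=U_0(x_0)$. Put $V=(a-\bar a,\ b-\bar b,\ \bar a\bar b-c)$. Then
\[
(V_3+\bar bV_1)V_2=-aV_2^2\le0 .
\]
For $(i,j)=(1,2)$ and $(2,3)$, the pair $y=V_i-V_j$, $p=d_iV_i-d_jV_j$ satisfies \eqref{eq:yp} with $|y_0|\le2|U_0-U_0(x_0)|$. Multiply \eqref{eq:coercive}, with $\beta=\bar b$, by the weight \eqref{eq:locweight} and integrate over $\Omega\times(0,r^2)$. Lemma~\ref{lem:duality} gives
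\[
\delta\iint\omega|V|^2\le\frac C\Lambda\iint\omega|V|^2+C\Lambda\iint\omega|U_0-U_0(x_0)|^2 .
\]
Fix $\Lambda$ large. On $Q_r(x_0,r^2)$ we obtain
\[
\|V\|_r^2\le Cr^{-n}\int_\Omega e^{-|x-x_0|/r}|U_0(x)-U_0(x_0)|^2\,\mathrm dx ,
\]
which tends to zero as $r\to0$, uniformly in $x_0$.

By \eqref{eq:smoothing}, $V$ varies by at most $C\theta$ on $Q_{\theta r}(x_0,r^2)$ for $\theta\le\frac12$. Hence
\[
|V(x_0,r^2)|\le C\theta+C\theta^{-N}\|V\|_r .
\]
Letting $r\to0$ and then $\theta\to0$, we see that $u(x_0,t)\to\bar u$ as $t\to0$, uniformly in $x_0$. Since $\bar u$ depends continuously on $x_0$, the claim follows.
\end{proof}

\section{The $k\to\infty$ limit}\label{sec:klimit}
\subsection{A stability estimate}
The next estimate compares a continuous solution with any triple that satisfies the two linear equations.

\begin{prop}\label{prop:stability}
Let $\hat u\in C(\Ob\times[0,T])^3$ be a weak solution with data $\hat U_0$. There is $\hat C$, depending on $\hat u$ and $T$, with the following property. If $u\in L^2(\Omega_T)^3$ is non-negative and satisfies \eqref{eq:limit1}--\eqref{eq:limit2} with data $U_0$, then
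\[
\|u-\hat u\|_{L^2(\Omega_T)}^2\le\hat C\Big(\|U_0-\hat U_0\|_{L^2(\Omega)}^2+\iint_{\Omega_T}\mathcal R\Big),\qquad\mathcal R=\big(\sqrt{ab}-\sqrt c\big)^2 .
\]
\end{prop}
\begin{proof}
Here constants may depend on $\hat u$ and $T$. Let $\hat a,\hat b,\hat c\le M$ and put $V=(a-\hat a,\ b-\hat b,\ \hat c-c)$. We first prove the pointwise bound
\begin{equation}\label{eq:defect}
(V_3+\hat bV_1)V_2=(\hat ba-c)(b-\hat b)\le\frac\delta4|V|^2+C\mathcal R .
\end{equation}
Since $ab\le2\mathcal R+2c$, we have
\[
(\hat ba-c)(b-\hat b)\le M(ab+c)\le2M\mathcal R+3M(M+|V|).
\]
This gives \eqref{eq:defect} when $|V|\ge K$, for a suitable $K=K(M,\delta)$. When $|V|\le K$ we have $(ab-c)^2\le C\mathcal R$. Then \eqref{eq:defect} follows from Young's inequality and
\[
(\hat ba-c)(b-\hat b)=(ab-c)V_2-aV_2^2\le(ab-c)V_2 .
\]

Choose a smooth $\beta\ge0$ on $\Ob\times[0,T]$ with $|\beta-\hat b|\le\delta/2$. Combining \eqref{eq:coercive} and \eqref{eq:defect} yields
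\begin{equation}\label{eq:pointwise}
\frac\delta2|V|^2\le C\mathcal R+q_{23}(V)+(\beta+\varrho^2)\,q_{12}(V).
\end{equation}
Given $\Lambda$, both weights $e^{-\gamma t}$ and $e^{-\gamma t}(\beta+\varrho^2)$ satisfy \eqref{eq:weight} once $\gamma$ is large enough. Multiply \eqref{eq:pointwise} by $e^{-\gamma t}$ and apply Lemma~\ref{lem:duality} to the last two terms:
\[
\frac\delta2\iint e^{-\gamma t}|V|^2\le C\iint\mathcal R+\frac C\Lambda\iint e^{-\gamma t}|V|^2+C\Lambda\|U_0-\hat U_0\|_{L^2(\Omega)}^2 .
\]
The constant $C$ is independent of $\Lambda$ and $\gamma$. Taking $\Lambda=4C/\delta$ and then fixing $\gamma$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Continuity is Lemma~\ref{lem:continuity}. Uniqueness follows from Proposition~\ref{prop:stability}, because $\mathcal R=0$ for every weak solution.
\end{proof}

\subsection{Passage to the limit}
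We recall the entropy estimate for \eqref{eq:model}, which is also used in \cite{BPR}. Let $\psi(s)=s\log s-s+1\ge0$. For positive solutions,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\big(\psi(a)+\psi(b)+\psi(c)\big)\le-k\int_\Omega(ab-c)\log\frac{ab}c\le-4k\int_\Omega\big(\sqrt{ab}-\sqrt c\big)^2 .
\]
Approximating $u_0$ by positive data at fixed $k$, we obtain in general
\begin{equation}\label{eq:entropy}
\iint_{\Omega_T}\big(\sqrt{a^kb^k}-\sqrt{c^k}\big)^2\le\frac1{4k}\int_\Omega\big(\psi(a_0)+\psi(b_0)+\psi(c_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The reaction terms cancel in the equations for $a^k+c^k$ and $b^k+c^k$, so $u^k$ satisfies \eqref{eq:limit1}--\eqref{eq:limit2} with data $U_0$. The upper bound follows from \eqref{eq:entropy} and Proposition~\ref{prop:stability}, with $u$ as the continuous solution.

For the lower bound, note that $u(\cdot,0)$ satisfies $c=ab$ while $u_0$ does not. Hence $D=\|u_0-u(\cdot,0)\|_{L^2(\Omega)}$ is positive. Put $M=1+\|u_0\|_\infty$. As long as the components of $u^k$ are at most $M$, we have $|c^k-a^kb^k|\le M^2$. Duhamel's formula with the Neumann heat semigroup and a continuity argument then give, for $0<s<M^{-2}$,
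\[
\|u_i^k(t)-e^{td_i\Delta}u_{0,i}\|_\infty\le sM^2\qquad\text{for }0<t<s/k,\quad i=1,2,3 .
\]
Fix $s$ so small that also $\sqrt{3|\Omega|}\,sM^2\le D/4$. Both the semigroup and $u$ are continuous in $L^2(\Omega)$ at $t=0$. For all large $k$ we therefore have $\|u^k(t)-u(t)\|_{L^2(\Omega)}\ge D/2$ on $(0,s/k)$. This gives $\|u^k-u\|_{L^2(\Omega_T)}^2\ge sD^2/(4k)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
Let $j\in\mathbb N$, and let $\hat u_0\in X_M$ be continuous, with solution $\hat u$. By Proposition~\ref{prop:stability} and \eqref{eq:entropy}, there is an open ball in $X_M$ around $\hat u_0$ such that, for all data in this ball and all corresponding weak solutions $u$,
\[
\|u-\hat u\|_{L^2(\Omega_j)}\le\frac1j,\qquad\limsup_{k\to\infty}\|u^k-\hat u\|_{L^2(\Omega_j)}\le\frac1j .
\]
The union $O_j$ of these balls is open and dense. Since $X_M$ is complete, $\bigcap_jO_j$ is a dense $G_\delta$ set. For data in this set, the triangle inequality and the limit $j\to\infty$ give both uniqueness and convergence.
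\end{proof}

\appendix
\section{Results quoted from parabolic theory}\label{app:quoted}

\paragraph{(A1) The De Giorgi--Nash estimate \cite[Chapter III]{LSU}, \cite[Chapter VI]{Lie}.}
Let $\mu$ be measurable with $d_*\le\mu\le d^*$. Let $y$ be an energy solution of $\partial_ty=\nabla\cdot(\mu\nabla y)$ in an admissible cylinder $Q_r$, with zero flux on the part of its boundary that lies on $\partial\Omega$. Then
\[
[y]_{\theta r}\le C\theta^\alpha[y]_r\qquad(0<\theta\le\tfrac12),
\]
where $C$ and $\alpha\in(0,1)$ depend only on $n$, $\Omega$, $d_*$ and $d^*$. The boundary case follows from the interior case by flattening and reflection.

\paragraph{(A2) The Krylov--Safonov weak Harnack inequality \cite{KS}, \cite[Chapter VII]{Lie}.}
Let $v\in C^{2,1}(\R^n\times(-\infty,0])$ satisfy $v\ge0$ and $\partial_tv\ge\mu\Delta v$, where $\mu$ lies between two positive constants. There are $p_0,C>0$, depending only on $n$ and these constants, such that
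\[
\Big(R^{-n-2}\int_{-3R^2}^{-2R^2}\int_{B_R}v^{p_0}\Big)^{1/p_0}\le C\inf_{Q_R}v\qquad\text{for all }R>0 .
\]
We use the following consequence: if $\inf v=0$, then $v(Rx,R^2t)\to0$ in measure on $Q_1$ as $R\to\infty$. Indeed, the right-hand side tends to zero. The inequality also applies to each spatial dilate of $v$, with different constants, and $R$ may be replaced by any fixed multiple. This gives convergence in measure on $B_1\times(-3s,-2s)$ for every $s>0$, and hence on $Q_1$.

\paragraph{(A3) Linear systems \cite{Sol}, \cite[Chapter VII]{LSU}.}
Let $\mathbf B(x,t)$ be a bounded Lipschitz field of real $2\times2$ matrices with spectrum in $[d_*,d^*]$. The problem
\[
\partial_tv=\mathbf B\Delta v+f,\qquad\partial_\nu v=0,
\]
is parabolic in the sense of Petrovskii. It satisfies the complementing condition, because for frozen $\mathbf B$ it is equivalent to a triangular pair of scalar Neumann problems. The local $W^{2,1}_p$ and Schauder estimates therefore hold, in the interior and up to the lateral boundary.

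Applying them successively to \eqref{eq:nondiv} gives the following. If a smooth non-negative solution and its first derivatives in $x$ and $t$ are bounded by $K$ on $Q_\rho$, then each of its derivatives is bounded on $Q_{\rho/2}$. The bound depends only on the order, $K$, $\rho$, $\Omega$ and the $d_i$. It is uniform over the dilated domains $r^{-1}(\Omega-x_0)$ with $0<r\le1$.

\paragraph{(A4) Local existence and continuation \cite{Amann}.}
Let $\mathcal O\subset\R^2$ be open, and let $\mathbf B\colon\mathcal O\to\R^{2\times2}$ be smooth, with all eigenvalues in the open right half-plane. Let $p>\max(n,2)$ and $U_0\in W^{1,p}(\Omega)^2$, with $U_0(\Ob)\subset\mathcal O$. Then
\[
\partial_tU=\nabla\cdot(\mathbf B(U)\nabla U),\qquad\mathbf B(U)\partial_\nu U=0,\qquad U(0)=U_0,
\]
has a unique maximal solution $U\in C([0,T^*);W^{1,p})\cap C^\infty(\Ob\times(0,T^*))$. If $T^*<\infty$, then $U$ cannot both remain bounded in $W^{1,p}$ and take its values in a compact subset of $\mathcal O$.

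\section{Verification of the equation for $w$}\label{app:w}
\begin{proof}[Proof of Proposition~\ref{prop:w}]
The definition of $m$ gives $1+\sigma^2m=\kappa m(1+\sigma^2)$. Together with \eqref{eq:sigma}, this yields
\[
1+a+b=(1+\sigma^2)(a+\kappa m).
\]
Using this identity, \eqref{eq:sigma}, \eqref{eq:nondiv} and Lemma~\ref{lem:wshape}, we find
\begin{align*}
\partial_tw&=d_1\sigma\Delta a+\frac{d_2}\sigma\Delta b+\frac{1+\sigma^2}\sigma\lambda\\
&=\Big(d_1+\frac{(d_3-d_1)(a+m)}{a+\kappa m}\Big)\sigma\Delta a+\Big(d_2+\frac{(d_3-d_2)a}{a+\kappa m}\Big)\frac{\Delta b}\sigma+\frac{2d_3\nabla a\cdot\nabla b}{\sigma(a+\kappa m)} .
\end{align*}
Since $d_3-d_1=\kappa(d_2-d_1)$, both brackets equal $\mu$.

Differentiating \eqref{eq:sigma} gives $\nabla b-\sigma^2\nabla a=2\sigma(a+\kappa m^2)\nabla\sigma$, that is,
\[
\nabla\sigma=-\frac P{2(a+\kappa m^2)} .
\]
From $\nabla w=\sigma\nabla a+\sigma^{-1}\nabla b$ we then obtain
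\[
\Delta w=\sigma\Delta a+\frac{\Delta b}\sigma-\frac{|P|^2}{2\sigma(a+\kappa m^2)},\qquad4\nabla a\cdot\nabla b=|\nabla w|^2-|P|^2 .
\]
Consequently
\[
\partial_tw-\mu\Delta w=\frac1{2\sigma(a+\kappa m)}\bigg(d_3|\nabla w|^2+\Big(\frac{d_3a+d_2\kappa m}{a+\kappa m^2}-d_3\Big)|P|^2\bigg).
\]
The inner bracket equals $\kappa m^2(d_2/m-d_3)/(a+\kappa m^2)$. Finally,
\[
\frac{d_2}m-d_3=\kappa d_2-d_3+(\kappa-1)d_2\sigma^2=(\kappa-1)(d_1+d_2\sigma^2),
\]
which proves \eqref{eq:weq}.
\end{proof}

\end{document}
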